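\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label={\textit{(\roman*)}}}

\newcommand{\B}{\mathrm{B}}
\newcommand{\Cs}{\mathrm{C}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\H}{\mathrm{H}}
\renewcommand{\L}{\mathrm{L}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\X}{\mathrm{X}}
\newcommand{\Y}{\mathrm{Y}}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
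\newcommand{\cB}{\mathcal{B}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\nrm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dv}{div}

\title{A short proof of critical well-posedness for the Boussinesq system\\ in 3-dimensional bounded Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gaudin recently proved well-posedness and exponential stabilization for the three-dimensional Boussinesq system in rough bounded domains, for data in critical Besov spaces with third index $1$ or $2$. We obtain both of his theorems from one contraction argument, in which the Duhamel term is estimated by Minkowski's inequality. The linear theory is reduced to analyticity of the Stokes and Neumann semigroups and solvability of the stationary problems, by means of Wolff's interpolation theorem. No bounded $\mathbf{H}^\infty$-calculus, square root property or maximal regularity theorem is invoked. The proof works in every bounded Lipschitz domain, so it also removes the $\mathrm{C}^{1,\alpha}$ assumption from the original statements.
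\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Earlier work and the main theorems}

Let $\Omega\subset\RR^3$ be a bounded Lipschitz domain with outer normal $\mathbf n$, and let $\nu,\kappa>0$. In the Boussinesq approximation, the velocity $\uu$, pressure $\mathfrak p$ and temperature $\theta$ of a fluid driven by buoyancy obey
\begin{equation}\tag{BSQ}\label{BSQ}
\left\{\begin{aligned}
\partial_t\uu-\nu\Delta\uu+\nabla\mathfrak p+\dv(\uu\otimes\uu)&=\theta\mathfrak e_3,\quad \dv\uu=0 &&\text{in }(0,T)\times\Omega,\\
\partial_t\theta-\kappa\Delta\theta+\dv(\theta\uu)&=0&&\text{in }(0,T)\times\Omega,\\
\uu=0,\quad\partial_{\mathbf n}\theta&=0&&\text{on }(0,T)\times\partial\Omega,\\
(\uu,\theta)(0)&=(\uu_0,\theta_0).
\end{aligned}\right.
\end{equation}
On $\RR^3$ the equations are preserved by $(\uu,\theta)\mapsto(\ell\uu,\ell^3\theta)(\ell^2t,\ell x)$. The spaces $\B^0_{3,q}\times\B^{-1}_{3/2,q}$ are critical for this scaling.

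The theory on the whole space goes back to Cannon and DiBenedetto \cite{CD80}. Critical data were treated by Danchin and Paicu \cite{DP08} for $\kappa=0$, by Brandolese and He \cite{BH20}, and by Brandolese and Monniaux \cite{BM23}. Hishida \cite{His91} studied smooth bounded domains. In Lipschitz domains, the Navier--Stokes equations were solved in critical spaces by Mitrea and Monniaux \cite{MM08} and Tolksdorf \cite{Tol18}; see \cite{HKMT25} for a coupling with chemotaxis. The critical theory of \eqref{BSQ} in rough domains is due to Gaudin \cite{Gau26}.

We give a simpler proof of the two main theorems of \cite{Gau26}, in the following stronger form. Function spaces are described in Section~\ref{sec:not}, and weak solutions in Definitions~\ref{def:w2} and~\ref{def:w1}.

\begin{theorem}\label{thm:A}
Let $\Omega\subset\RR^3$ be a bounded Lipschitz domain. Let $(\uu_0,\theta_0)\in\B^0_{3,2}(\Omega)^3\times\B^{-1}_{3/2,2,0}(\Omega)$ with $\dv\uu_0=0$ and $\uu_0\cdot\mathbf n=0$ on $\partial\Omega$, and put $\tilde\theta_0:=|\Omega|^{-1}\langle\theta_0,1\rangle$. For some $T>0$, \eqref{BSQ} has a weak solution with
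\[
(\uu,\theta-\tilde\theta_0)\in\Cs^0\big([0,T];\B^0_{3,2}(\Omega)^3\times\B^{-1}_{3/2,2,0}(\Omega)\big)\cap\L^2\big(0,T;\B^1_{3,1}(\Omega)^3\times\B^0_{3/2,1}(\Omega)\big).
\]
It is the only weak solution that belongs, for every $\tau<T$, to
\begin{equation}\label{eq:class2}
\L^\infty\big(0,\tau;\B^0_{3,2}(\Omega)^3\times\B^{-1}_{3/2,2,0}(\Omega)\big)\cap\L^2\big(0,\tau;\B^1_{3,\infty}(\Omega)^3\times\B^0_{3/2,\infty}(\Omega)\big).
\end{equation}
There are $c,\lambda>0$, depending only on $\Omega,\nu,\kappa$, such that if $(\uu_0,\theta_0-\tilde\theta_0)$ has norm at most $c$, then one can take $T=\infty$ and, with $q=2$,
\begin{equation}\label{eq:decay}
e^{\lambda t}\nrm{(\uu(t),\theta(t)-\tilde\theta_0)}_{\B^0_{3,q}(\Omega)\times\B^{-1}_{3/2,q,0}(\Omega)}\xrightarrow[t\to\infty]{}0.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:B}
Suppose in addition that $(\uu_0,\theta_0)\in\B^0_{3,1}(\Omega)^3\times\B^{-1}_{3/2,1,0}(\Omega)$. Then, on the same time interval,
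\[
(\uu,\theta-\tilde\theta_0)\in\Cs^0\big([0,T];\B^0_{3,1}(\Omega)^3\times\B^{-1}_{3/2,1,0}(\Omega)\big)\cap\L^1\big(0,T;\D^0_{3,1}(A)\times\B^1_{3/2,1}(\Omega)\big),
\]
where $\D^0_{3,1}(A)$ is the domain of the Stokes operator in $\B^0_{3,1}(\Omega)^3$. In this class the solution is the only mild solution and the only weak solution. Under the smallness condition of Theorem~\ref{thm:A}, \eqref{eq:decay} also holds with $q=1$.
\end{theorem}

Since Besov spaces increase with their third index, these statements contain \cite[Thms~1.1 and~1.2]{Gau26}. They go further in two respects.
\begin{itemize}
\item In \cite{Gau26}, the first theorem and the weak uniqueness in the second require a $\Cs^{1,\alpha}$ boundary with $\alpha>1/3$. The Lipschitz case is left open there.
\item The $\L^2$-in-time regularity holds with third index $1$ instead of $\infty$, and Theorem~\ref{thm:B} needs smallness only in the norm with third index $2$.
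\end{itemize}

\subsection{Background on interpolation and semigroups}\label{sec:back}

We use the duality and reiteration theorems for the real and complex methods, $(\cdot,\cdot)_{\vartheta,q}$ and $[\cdot,\cdot]_\vartheta$, as found in \cite[Chaps~3--4]{BL76}. A space $\Z$ is \emph{of class $\vartheta$} between $\Z_0$ and $\Z_1$ if $(\Z_0,\Z_1)_{\vartheta,1}\hookrightarrow\Z\hookrightarrow(\Z_0,\Z_1)_{\vartheta,\infty}$. An example is $[\Z_0,\Z_1]_\vartheta$.

\begin{theorem}[Wolff \cite{Wol82}]\label{thm:wolff}
Let $\Z_4\hookrightarrow\Z_3\hookrightarrow\Z_2\hookrightarrow\Z_1$ be Banach spaces, with $\Z_4$ dense in $\Z_2$ and $\Z_3$. If $\Z_2=[\Z_1,\Z_3]_a$ and $\Z_3=[\Z_2,\Z_4]_b$ with $a,b\in(0,1)$, then $\Z_3=[\Z_1,\Z_4]_{b/(1-a+ab)}$.
\end{theorem}

Call a closed, densely defined operator $M$ on a Banach space $\Z$ \emph{stable sectorial} if $z+M:\D(M)\to\Z$ is bijective for $\Re z\geqslant0$ and, uniformly in these $z$,
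\begin{equation}\label{eq:sect}
|z|\nrm x_\Z+\nrm x_{\D(M)}\lesssim\nrm{(z+M)x}_\Z .
\end{equation}
Equivalently, $-M$ generates an exponentially decaying analytic semigroup. Three textbook facts then hold \cite[\S\S1.13--1.14]{Tri78}, \cite[Prop.~3.1.16]{ABHN11}.
\begin{itemize}
\item[(S1)] For $0<\vartheta<1$ and $1\leqslant q\leqslant\infty$, the norm of $(\Z,\D(M))_{\vartheta,q}$ is equivalent to $\nrm{t^{1-\vartheta}Me^{-tM}x}_{\L^q(\RR_+,\mathrm dt/t;\Z)}$. On this space $e^{-tM}$ decays exponentially, and it is strongly continuous if $q<\infty$.
\item[(S2)] $\D(M)$ is of class $1/2$ between $\Z$ and $\D(M^2)$.
\item[(S3)] For $x\in\Z$ and $f\in\L^1_{\rm loc}([0,T);\Z)$, the function $y(t)=e^{-tM}x+\int_0^te^{-(t-\tau)M}f(\tau)\dd\tau$ is the only continuous one with $\int_0^ty\in\D(M)$ and $y(t)+M\int_0^ty=x+\int_0^tf$ for all $t$.
\end{itemize}

\subsection{Strategy and road map}

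Let $\PP$ be the Leray projection, $A$ the Stokes--Dirichlet operator and $N=-\Delta_{\mathcal N}$ the Neumann Laplacian. Put $G\theta:=\PP(\theta\mathfrak e_3)$. For $U=(\uu,\theta-\tilde\theta_0)$ the system reads $\partial_tU+\cA U=F(U,U)$, where
\begin{equation}\label{eq:AF}
\cA:=\begin{pmatrix}\nu A&-G\\0&\kappa N\end{pmatrix},\qquad
F\big((\vv,\eta),(\ww,\zeta)\big):=-\big(\PP\dv(\vv\otimes\ww),\ \dv(\zeta\vv)\big).
\end{equation}
With $S(t):=e^{-t\cA}$ and $U_0:=(\uu_0,\theta_0-\tilde\theta_0)$, a \emph{mild solution} is a solution of
\begin{equation}\label{eq:mild}
U=S(\cdot)U_0+\cB(U,U),\qquad\cB(U,W)(t):=\int_0^tS(t-\tau)F(U(\tau),W(\tau))\dd\tau .
\end{equation}

The proof in \cite{Gau26} determines the fractional domains of $A$ and $N$ separately. It uses their bounded $\mathbf H^\infty$-calculi (\cite{KW17} for $A$), the square root theorem of \cite{Tol18} and Sneiberg's theorem. It adds a regularity theorem for the Neumann problem in $\Cs^{1,\alpha}$ domains, and then develops two maximal regularity frameworks, each with its own existence and uniqueness proofs. We replace this by three observations.
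\begin{itemize}
\item Only interpolation spaces are needed, not fractional powers. Theorem~\ref{thm:wolff} reads them off the stationary theory, for $A$ and $N$ at once (Section~\ref{sec:lin}).
\item Once buoyancy is part of the generator, $S$ sends data with third index $2$ into $\L^2(\B^1_{3,1}\times\B^0_{3/2,1})$. In turn $F$ sends this space into $\L^1(\B^0_{3,1}\times\B^{-1}_{3/2,1})$ (Sections~\ref{sec:par} and~\ref{sec:bil}). The forcing is thus integrable in time with values in the smaller data space. Existence, regularity and decay in both theorems follow by integrating estimates for the free evolution (Sections~\ref{sec:ex} and~\ref{sec:dec}).
\item For uniqueness it suffices to lower the regularity by an arbitrarily small amount (Section~\ref{sec:un}). This stays within the range available in Lipschitz domains.
\end{itemize}

The general scheme is Kato's method in interpolation--extrapolation scales, as developed by Amann \cite{Ama00}, Haak and Kunstmann \cite{HK09}, and Pr\"uss, Simonett and Wilke \cite{PSW18}. Our fixed point corresponds to the endpoint time exponent $2$ of \cite[Thm.~3.1]{HK09}. The removal of the mean temperature and the product estimates used for existence appear in \cite{Gau26}. The $\L^1$ bound is the elementary case of the Da Prato--Grisvard theorem \cite{DPG75}, and is reproved here. Uniqueness by fractional integration in time goes back to Fabes, Jones and Rivi\`ere \cite{FJR72}.

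\subsection{Notation for function spaces}\label{sec:not}

$\H^{s,p}(\Omega)$ and $\B^s_{p,q}(\Omega)$ consist of restrictions to $\Omega$ of elements of the Bessel potential and Besov spaces on $\RR^3$. The spaces $\H^{s,p}_0(\Omega)$ and $\B^s_{p,q,0}(\Omega)$ consist of the elements on $\RR^3$ supported in $\overline\Omega$. The following facts are standard \cite{Tri02}, \cite[\S2.1]{MM08}. Both families interpolate as on $\RR^3$, and $\H^{s,p}(\Omega)'=\H^{-s,p'}_0(\Omega)$. Extension by zero identifies the two families when $-1+1/p<s<1/p$. When $1/p<s<1+1/p$, it identifies the elements with zero trace of the first family with the second. Moreover,
\[
\H^{s+1,3/2}\hookrightarrow\H^{s,3},\qquad\B^1_{3/2,1}\hookrightarrow\B^0_{3,1}\hookrightarrow\B^0_{3,2}\hookrightarrow\L^3 .
\]
We write $\Cs^\infty_{c,\sigma}(\Omega)$ for the solenoidal test fields. Equalities of spaces include equivalence of norms. Implicit constants depend only on $\Omega,\nu,\kappa$ and the indices, never on $T$. All operators commute with complex conjugation, so real data give real solutions.

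\section{Functional setting: linear theory and bilinear estimates}

\subsection{The Neumann Laplacian and the Stokes operator}\label{sec:lin}

Throughout, $p\in\{3/2,3\}$ and $L\in\{A,N\}$. For $0\leqslant s\leqslant1+\delta$, with $\delta$ fixed below, put
\[
\V^s_p(A):=\{\vv\in\H^{s,p}_0(\Omega)^3:\dv\vv=0\text{ in }\RR^3\},\qquad
\V^s_p(N):=\{\eta\in\H^{s,p}(\Omega):\textstyle\int_\Omega\eta=0\},
\]
and $\V^{-s}_p(L):=\V^s_{p'}(L)'$ for $s>0$. We drop $L$ in statements valid for both operators. Thus $\V^0_p(A)$ is the space of solenoidal $\L^p$ fields with zero normal trace, and $\V^{-s}_p(N)$ is the mean-free part of $\H^{-s,p}_0(\Omega)$. Both operators are given by the form $\langle Lv,w\rangle=\langle\nabla v,\nabla w\rangle$.

The next theorem lists all that we import about $A$ and $N$.

\begin{theorem}\label{thm:input}
There is $\delta\in(0,1/3)$, depending on $\Omega$, such that the following hold.
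\begin{enumerate}
\item The spaces $\V^s_p$, $0\leqslant s\leqslant1+\delta$, form a complex interpolation scale in $s$, and $\Cs^\infty_{c,\sigma}(\Omega)$ is dense in $\V^s_p(A)$.
\item For $|s|\leqslant\delta$, $\PP$ extends to a bounded projection on $\H^{s,p}(\Omega)^3$. For $s\geqslant0$ its range is $\V^s_p(A)$.
\item For $|s|\leqslant\delta$, $L:\V^{1+s}_p\to\V^{-1+s}_p$ is an isomorphism.
\item The $\L^2$ semigroup $e^{-tL}$ induces an exponentially decaying analytic semigroup on $\V^0_p$. We denote its generator by $-L_p$.
\end{enumerate}
\end{theorem}

Item \textit{(i)} is \cite[Prop.~2.10, Thm.~2.12]{MM08} for $A$; for $N$ it holds because subtracting the mean is a bounded projection. Item \textit{(ii)} is \cite[Prop.~2.16]{MM08}. Item \textit{(iii)} for $N$ is \cite[Thm.~9.2]{FMM98}. For $A$, \cite[Thm.~10.15]{MW12} gives, for small $|s|$ and each $\mathbf f\in\H^{s-1,p}(\Omega)^3$, a solution $(\vv,\mathfrak p)\in\V^{1+s}_p(A)\times\H^{s,p}(\Omega)$ of $-\Delta\vv+\nabla\mathfrak p=\mathbf f$. By Hahn--Banach this is surjectivity in \textit{(iii)}, and injectivity follows from surjectivity for $(p',-s)$. (The same stationary theorem underlies the square root theorem of \cite{Tol18}.) Item \textit{(iv)} for $A$ is Shen's resolvent estimate \cite[Thm.~1.1]{She12}. For $N$ it is the analyticity of symmetric Markov semigroups \cite[Chap.~3]{Ouh05}, the decay coming from Poincar\'e's inequality and Riesz--Thorin interpolation.

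Since $\PP$ and $e^{-tL}$ are symmetric, duality gives $\V^0_p=(\V^0_{p'})'$, $L_p'=L_{p'}$, and
\begin{equation}\label{eq:P}
\V^s_p(A)=\PP\H^{s,p}(\Omega)^3,\qquad|s|\leqslant\delta .
\end{equation}
Also, $L_p^{-1}$ is the restriction of the inverse in \textit{(iii)}, because both agree with the Lax--Milgram solution operator on $\V^0_3$, which is dense in $\V^0_p$.

Identifications like the next one are known through fractional powers \cite{MeM01,MM08,Tol18,GT22,Gau26}. Here they have a direct proof.

\begin{proposition}\label{prop:scale}
For $0<s\leqslant1+\delta$ one has $[\V^0_p,\D(L_p)]_{s/2}=\V^s_p$.
\end{proposition}

\begin{proof}
By \textit{(i)} and duality, $\V^{-1+\delta}_p=[\V^{-1}_p,\V^0_p]_\delta$. Applying $L^{-1}$ and using \textit{(iii)} gives the second of the identities
\[
\V^1_p=[\V^0_p,\V^{1+\delta}_p]_{1/(1+\delta)},\qquad\V^{1+\delta}_p=[\V^1_p,\D(L_p)]_\delta ,
\]
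and the first is part of \textit{(i)}. They imply that $\D(L_p)$ is dense in $\V^{1+\delta}_p$ and in $\V^1_p$. Theorem~\ref{thm:wolff} yields $\V^{1+\delta}_p=[\V^0_p,\D(L_p)]_{(1+\delta)/2}$. Smaller $s$ follow from \textit{(i)} by reiteration.
\end{proof}

We may therefore extend the scale to $|s|\leqslant2$ by $\V^s_p:=[\V^0_p,\D(L_p)]_{s/2}$ and $\V^{-s}_p:=(\V^s_{p'})'$ for $0<s\leqslant2$, with $\V^2_p=\D(L_p)$. Then
\begin{equation}\label{eq:shift}
L\text{ is stable sectorial on }\V^s_p\text{ with domain }\V^{s+2}_p,\qquad-2\leqslant s\leqslant0 .
\end{equation}
Indeed, the case $s=0$ is \textit{(iv)}, the case $s=-2$ follows by transposition, and the others by interpolating the resolvent. By (S2) on $\V^{-2}_p$ and reiteration, $\V^s_p$ is of class $(s+2)/4$ between $\V^{-2}_p$ and $\V^2_p$. Hence
\[
\V^s_{p,q}:=(\V^{s_0}_p,\V^{s_1}_p)_{\vartheta,q},\qquad s=(1-\vartheta)s_0+\vartheta s_1,
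\]
does not depend on the choice of $-2\leqslant s_0<s<s_1\leqslant2$.

\begin{corollary}\label{cor:besov}
Let $1\leqslant q\leqslant\infty$.
\begin{enumerate}
\item $\V^s_{3,q}(A)=\PP\B^s_{3,q}(\Omega)^3$ for $|s|<\delta$, and $\V^s_{3,q}(A)\hookrightarrow\B^s_{3,q,0}(\Omega)^3$ for $0<s\leqslant1$.
\item $\V^s_{3/2,q}(N)$ is the mean-free part of $\B^s_{3/2,q,0}(\Omega)$ for $-1-\delta<s\leqslant0$, and of $\B^s_{3/2,q}(\Omega)$ for $0<s\leqslant1$.
\end{enumerate}
\end{corollary}

\begin{proof}
For the four claims, take $(s_0,s_1)$ equal to $(-\delta,\delta)$, $(0,1+\delta)$, $(-1-\delta,\delta)$ and $(0,1+\delta)$ respectively. Then use \eqref{eq:P} and the fact that interpolation commutes with bounded projections.
\end{proof}

\subsection{The parabolic estimates}\label{sec:par}

We realize the operator $\cA$ of \eqref{eq:AF} on
\[
\X:=\V^{-\delta}_3(A)\times\V^{-1-\delta}_{3/2}(N),\qquad\D(\cA):=\V^{2-\delta}_3(A)\times\V^{1-\delta}_{3/2}(N).
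\]
By $\H^{1-\delta,3/2}\hookrightarrow\H^{-\delta,3}$ and \eqref{eq:P}, $G:\V^{1-\delta}_{3/2}(N)\to\V^{-\delta}_3(A)$ is bounded. For $\Re z\geqslant0$, the equation $(z+\cA)(\vv,\eta)=(\mathbf f,g)$ has the unique solution
\[
\eta=(z+\kappa N)^{-1}g,\qquad\vv=(z+\nu A)^{-1}(\mathbf f+G\eta).
\]
Applying \eqref{eq:shift} first to $\eta$ and then to $\vv$ gives \eqref{eq:sect}. So $\cA$ is stable sectorial. Fix $\lambda>0$ such that $\cA-\lambda$ is still stable sectorial, and put $S_\lambda(t):=e^{\lambda t}S(t)$. For $-\delta<s<2-\delta$, set
\[
\X^s_q:=(\X,\D(\cA))_{(s+\delta)/2,q}=\V^s_{3,q}(A)\times\V^{s-1}_{3/2,q}(N).
\]
By Corollary~\ref{cor:besov}, the hypotheses on the data in Theorems~\ref{thm:A} and~\ref{thm:B} say exactly that $U_0\in\X^0_2$ and $U_0\in\X^0_1$, respectively.

\begin{proposition}\label{prop:par}
The semigroup satisfies
\begin{align}
\nrm{S_\lambda(\cdot)x}_{\L^2(\RR_+;\X^1_1)}&\lesssim\nrm x_{\X^0_2},\label{eq:L2}\\
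\nrm{\cA S(\cdot)x}_{\L^1(\RR_+;\X^0_1)}&\lesssim\nrm x_{\X^0_1},\label{eq:L1}\\
\nrm{S(t)x}_{\X^s_1}&\lesssim t^{-(s-r)/2}\nrm x_{\X^r_1},\qquad t>0,\quad-\delta<r<s<2-\delta.\label{eq:smooth}
\end{align}
\end{proposition}

\begin{proof}
Interpolating $\nrm{S(t)}_{\X\to\X}\lesssim1$ and $\nrm{S(t)}_{\X\to\D(\cA)}\lesssim1/t$ gives
\[
\nrm{\cA S(2t)x}_{\X^s_1}\lesssim t^{-(s+\delta)/2}\nrm{\cA S(t)x}_\X .
\]
By (S1), for all $r,s\in(-\delta,2-\delta)$ and $1\leqslant q\leqslant\infty$,
\begin{equation}\label{eq:master}
\nrm{t^{1+(s-r)/2}\cA S(t)x}_{\L^q(\RR_+,\mathrm dt/t;\X^s_1)}\lesssim\nrm x_{\X^r_q}.
\end{equation}
The case $(r,s,q)=(0,0,1)$ is \eqref{eq:L1}. Since $S(t)x=\int_t^\infty\cA S(\tau)x\dd\tau$, the case $q=\infty$ gives \eqref{eq:smooth}. The same formula, the case $(r,s,q)=(0,1,2)$ and Hardy's inequality $\nrm{\int_t^\infty h}_{\L^2(\RR_+)}\leqslant2\nrm{th}_{\L^2(\RR_+)}$ give \eqref{eq:L2} for $S$. This argument applies equally to $\cA-\lambda$, which has the same domain.
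\end{proof}

\subsection{The bilinear estimate}\label{sec:bil}

For $0<s\leqslant1$ put $\Y^s:=\B^s_{3,1,0}(\Omega)^3\times\B^{s-1}_{3/2,1,0}(\Omega)$. Corollary~\ref{cor:besov} gives $\X^s_1\hookrightarrow\Y^s$. In \eqref{eq:AF}, products and divergences are taken in $\RR^3$, which for the temperature encodes the absence of flux through $\partial\Omega$.

\begin{proposition}\label{prop:bil}
For $1-\delta/2<s\leqslant1$, the map $F:\Y^s\times\Y^s\to\X^{2s-2}_1$ is bounded.
\end{proposition}

\begin{proof}
Proposition~\ref{prop:prod} bounds $\vv\otimes\ww$ in $\B^{2s-1}_{3,1,0}(\Omega)$ and $\zeta\vv$ in $\B^{2s-2}_{3/2,1,0}(\Omega)$. Their divergences are thus bounded in $\B^{2s-2}_{3,1,0}(\Omega)$ and $\B^{2s-3}_{3/2,1,0}(\Omega)$. The latter is mean-free, since $\zeta\vv$ has compact support. As $-\delta<2s-2\leqslant0$, Corollary~\ref{cor:besov} concludes the proof.
\end{proof}

\section{Well-posedness and long-time behavior}

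We use the two notions of weak solution of \cite[Sec.~3]{Gau26}. Integrability is required only on $(0,\tau)$ for $\tau<T$, which enlarges the uniqueness classes. Let $\mathcal T$ be the intersection of the domains of all powers of the Neumann Laplacian in $\L^3(\Omega)$, constants included. By Proposition~\ref{prop:scale}, $\mathcal T$ is a dense subspace of $\H^{1+\delta,3}(\Omega)$. Since $\H^{1,3}\hookrightarrow\B^0_{3,1}\hookrightarrow\L^3$, it is the test space denoted by $\D^0_{3,1}(\Delta_{\mathcal N}^\infty)$ in \cite{Gau26}.

\begin{definition}\label{def:w2}
A pair $(\uu,\theta)$ is a \emph{weak solution} on $(0,T)$ if
\begin{enumerate}
\item it belongs to \eqref{eq:class2} for every $\tau<T$;
\item for almost every $t$, $\uu(t)$ is divergence free in $\Omega$ and has zero trace;
\item for all $\bphi\in\Cs_c^\infty([0,T);\Cs^\infty_{c,\sigma}(\Omega))$ and $\eta\in\Cs_c^\infty([0,T);\mathcal T)$,
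\begin{align}
\int_0^T\Big(-\langle\uu,\partial_t\bphi\rangle+\nu\langle\nabla\uu,\nabla\bphi\rangle-\langle\uu\otimes\uu,\nabla\bphi\rangle-\langle\theta,\bphi_3\rangle\Big)\dd t&=\langle\uu_0,\bphi(0)\rangle,\label{eq:wu}\\
\int_0^T\Big(-\langle\theta,\partial_t\eta\rangle-\kappa\langle\theta,\Delta\eta\rangle-\langle\theta\uu,\nabla\eta\rangle\Big)\dd t&=\langle\theta_0,\eta(0)\rangle.\label{eq:wt}
\end{align}
\end{enumerate}
\end{definition}

\begin{definition}\label{def:w1}
A \emph{weak solution in the $\L^1$ class} is defined in the same way, with two changes. The space \eqref{eq:class2} is replaced by
\begin{equation}\label{eq:class1}
\L^\infty\big(0,\tau;\B^0_{3,1}(\Omega)^3\times\B^{-1}_{3/2,1,0}(\Omega)\big)\cap\L^1\big(0,\tau;\D^0_{3,1}(A)\times\B^1_{3/2,1}(\Omega)\big),
\end{equation}
where $\D^0_{3,1}(A)=\{\vv\in\D(A_3):A\vv\in\B^0_{3,1}(\Omega)^3\}$. In \eqref{eq:wt}, $\mathcal T$ is replaced by $\Cs^\infty(\overline\Omega)$ and $-\langle\theta,\Delta\eta\rangle$ by $\langle\nabla\theta,\nabla\eta\rangle$.
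\end{definition}

From now on $s:=1-\delta/4$. Suppose that \textit{(i)} and \textit{(ii)} hold. The interpolation inequality
\[
\nrm g_{\B^{r+s}_{p,1}(\Omega)}\lesssim\nrm g_{\B^r_{p,\infty}(\Omega)}^{1-s}\nrm g^s_{\B^{r+1}_{p,\infty}(\Omega)},
\]
followed by extension by zero, gives
\begin{equation}\label{eq:Ys}
(\uu,\theta)\in\L^{2/s}(0,\tau;\Y^s),\qquad\tau<T.
\end{equation}
By Proposition~\ref{prop:prod}, $\theta\uu\in\L^1(0,\tau;\H^{-\delta,3/2}_0)$, while $\nabla\eta$ takes values in $\H^{\delta,3}$. So all terms above are meaningful in a Lipschitz domain. Moreover $\uu\in\L^2(0,\tau;\V^{1-\delta}_3(A))$, because the divergence of its zero extension lies in $\H^{-\delta,3}_0(\Omega)=\H^{-\delta,3}(\Omega)$ and vanishes in $\Omega$.

\begin{proposition}\label{prop:weakmild}
Let $U_0\in\X^0_2$, and let $(\uu,\theta)$ satisfy (i) and (ii) of Definition~\ref{def:w2}. Then it is a weak solution if and only if $U=(\uu,\theta-\tilde\theta_0)$ satisfies \eqref{eq:mild} for almost every $t$.
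\end{proposition}

\begin{proof}
Since $\int_\Omega\bphi_3=\int_\Omega\bphi\cdot\nabla x_3=0$, $\int_\Omega\Delta\eta=0$ and $\langle\uu,\nabla\eta\rangle=0$, subtracting a constant from $\theta$ and $\theta_0$ does not affect \textit{(iii)}. So assume $\tilde\theta_0=0$. By \eqref{eq:Ys} and Proposition~\ref{prop:bil}, $(\mathbf f,g):=F(U,U)\in\L^1_{\rm loc}([0,T);\X)$. The identities \eqref{eq:wu}--\eqref{eq:wt} read
\begin{equation}\label{eq:linweak}
\begin{aligned}
\int_0^T\big(\langle\uu,-\partial_t\bphi+\nu A\bphi\rangle-\langle\theta,\bphi_3\rangle\big)\dd t&=\langle\uu_0,\bphi(0)\rangle+\int_0^T\langle\mathbf f,\bphi\rangle\dd t,\\
\int_0^T\langle\theta,-\partial_t\eta+\kappa N\eta\rangle\dd t&=\langle\theta_0,\eta(0)\rangle+\int_0^T\langle g,\eta\rangle\dd t.
\end{aligned}
\end{equation}

\textbf{Step 1:} Mild solutions are weak. Let $(\hat\uu,\hat\theta):=S(\cdot)U_0+\cB(U,U)\in\Cs^0([0,T);\X)$. Pair its integrated equation (S3) with $-\partial_t(\bphi,\eta)$, move $\cA$ onto the test functions, and integrate by parts in time. This shows that $(\hat\uu,\hat\theta)$ satisfies \eqref{eq:linweak} with the same right-hand sides, even for $\bphi$ with values in $\D(A_3)\hookrightarrow\H^{1+\delta,3}(\Omega)^3$. If $U$ is mild, then $U=(\hat\uu,\hat\theta)$ is therefore weak.

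\textbf{Step 2:} Weak solutions are mild. The $\L^2$ eigenfunctions of $L$ lie in $\H^{1,2}\hookrightarrow\L^3$, hence in the domains of all powers of $L_3$. They separate the points of $\V^{-2}_p$, since they form an orthonormal basis and $L^{-2}\V^{-2}_p=\V^2_p\hookrightarrow\L^2$.

Let $\psi\in\mathcal T$ with $N\psi=\mu\psi$, $\mu\geqslant0$, and put $y:=\langle\theta-\hat\theta,\psi\rangle$. Testing with $\eta=\chi(t)\psi$ gives $\int_0^Ty\,(-\chi'+\kappa\mu\chi)\dd t=0$ for all $\chi\in\Cs_c^\infty([0,T))$. Hence $y=0$ almost everywhere, and so $\theta=\hat\theta$. By the density of $\Cs^\infty_{c,\sigma}(\Omega)$ in $\V^{1+\delta}_3(A)$, the first identity in \eqref{eq:linweak} extends to $\bphi=\chi(t)\boldsymbol\psi$, where $\boldsymbol\psi$ is a Stokes eigenfunction. The same argument now gives $\uu=\hat\uu$.
\end{proof}

\begin{proposition}\label{prop:L1class}
The space \eqref{eq:class1} is contained in \eqref{eq:class2}. Within it, Definitions~\ref{def:w2} and~\ref{def:w1} are equivalent, and \eqref{eq:mild} is equivalent to the separate Duhamel formulas for $\uu$ and $\theta$ that define mild solutions in \cite{Gau26}.
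\end{proposition}

\begin{proof}
Since $\V^1_{3,1}=(\V^0_3,\V^2_3)_{1/2,1}$, Corollary~\ref{cor:besov} gives $\nrm\uu^2_{\B^1_{3,1}}\lesssim\nrm\uu_{\L^3}\nrm{A\uu}_{\L^3}$. Together with $\nrm\theta^2_{\B^0_{3/2,1}}\lesssim\nrm\theta_{\B^{-1}_{3/2,1}}\nrm\theta_{\B^1_{3/2,1}}$, this proves the inclusion.

As $\theta(t)\in\H^{1,3/2}(\Omega)$, we have $-\langle\theta,\Delta\eta\rangle=\langle\nabla\theta,\nabla\eta\rangle$ for $\eta\in\mathcal T$. Written in this way, \eqref{eq:wt} is continuous in $\eta\in\Cs^1_c([0,T);\H^{1+\delta,3}(\Omega))$. Both $\mathcal T$ and $\Cs^\infty(\overline\Omega)$ are dense in $\H^{1+\delta,3}(\Omega)$, so the two formulations agree.

Finally, $G\theta\in\L^1(0,\tau;\V^{-\delta}_3(A))$. The two rows of the integrated equation (S3) for $\cA$ are then the integrated equations for $\nu A$ and $\kappa N$, with forcing terms $G\theta-\PP\dv(\uu\otimes\uu)$ and $-\dv(\theta\uu)$. Constant temperatures contribute nothing to these terms and are fixed by $e^{-\kappa tN}$.
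\end{proof}

\subsection{Existence}\label{sec:ex}

For $0<T\leqslant\infty$, let $\E_T$ be the Banach space with norm $\nrm U_{\E_T}:=\nrm{e^{\lambda t}U}_{\L^2(0,T;\X^1_1)}$.

\begin{theorem}\label{thm:ex}
Let $U_0\in\X^0_2$. Then \eqref{eq:mild} has a solution $U\in\E_T\cap\Cs^0([0,T];\X^0_2)$ for some $T>0$. There is $c=c(\Omega,\nu,\kappa)>0$ such that $T=\infty$ is allowed when $\nrm{U_0}_{\X^0_2}\leqslant c$. If $U_0\in\X^0_1$, then also
\[
U\in\Cs^0([0,T];\X^0_1)\cap\L^1\big(0,T;\D^0_{3,1}(A)\times\B^1_{3/2,1}(\Omega)\big).
\]
\end{theorem}

\begin{proof}
\textbf{Step 1:} The fixed point. Proposition~\ref{prop:bil} at regularity $1$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:FL1}
\int_0^Te^{\lambda t}\nrm{F(U,W)}_{\X^0_1}\dd t\lesssim\nrm U_{\E_T}\nrm W_{\E_T}.
\end{equation}
By Minkowski's inequality, \eqref{eq:L2} and $\X^0_1\hookrightarrow\X^0_2$,
\[
\nrm{\cB(U,W)}_{\E_T}\leqslant\int_0^Te^{\lambda\tau}\nrm{S_\lambda(\cdot)F(U(\tau),W(\tau))}_{\L^2(\RR_+;\X^1_1)}\dd\tau\leqslant K\nrm U_{\E_T}\nrm W_{\E_T},
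\]
with $K$ independent of $T$. Put $a_T:=\nrm{S(\cdot)U_0}_{\E_T}$. If $4Ka_T<1$, the right-hand side of \eqref{eq:mild} is a contraction of the closed ball of radius $2a_T$ in $\E_T$. By \eqref{eq:L2}, $a_\infty\lesssim\nrm{U_0}_{\X^0_2}$, and hence $a_T\to0$ as $T\to0$. So the condition holds for small $T$, and for $T=\infty$ if $U_0$ is small.

\textbf{Step 2:} Regularity. By \eqref{eq:FL1}, $f:=F(U,U)\in\L^1(0,T;\X^0_1)$. For $q\in\{1,2\}$, $S$ is bounded and strongly continuous on $\X^0_q$. Thus $U$ is bounded and continuous in $\X^0_q$ whenever $U_0\in\X^0_q$.

Let $U_0\in\X^0_1$. By \eqref{eq:L1}, Fubini's theorem and the closedness of $\cA$, we have $U(t)\in\D(\cA)$ almost everywhere and
\[
\nrm{\cA U}_{\L^1(0,T;\X^0_1)}\lesssim\nrm{U_0}_{\X^0_1}+\nrm f_{\L^1(0,T;\X^0_1)}.
\]
Write $U=(\uu,\Theta)$. The second row says $N\Theta\in\L^1(\V^{-1}_{3/2,1}(N))$. By \eqref{eq:shift} and interpolation, $\Theta\in\L^1(\V^1_{3/2,1}(N))\hookrightarrow\L^1(\B^1_{3/2,1})$. Hence $G\Theta\in\L^1(\V^0_{3,1}(A))$, and the first row gives $A\uu\in\L^1(\V^0_{3,1}(A))$. This means $\uu\in\L^1(\D^0_{3,1}(A))$.
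\end{proof}

\subsection{Uniqueness}\label{sec:un}

\begin{theorem}\label{thm:un}
For $U_0\in\X^0_2$ and $0<T\leqslant\infty$, there is at most one weak solution on $(0,T)$.
\end{theorem}

\begin{proof}
Fix $\tau<T$. By \eqref{eq:Ys} and Proposition~\ref{prop:weakmild}, two weak solutions give solutions $U_1,U_2\in\L^{2/s}(0,\tau;\Y^s)$ of \eqref{eq:mild}. Their difference satisfies $W=\cB(W,U_1)+\cB(U_2,W)$. Put $w:=\nrm W_{\Y^s}$ and $h:=\nrm{U_1}_{\Y^s}+\nrm{U_2}_{\Y^s}$. Proposition~\ref{prop:bil} and \eqref{eq:smooth} with $r=2s-2$ give
\[
w(t)\lesssim\int_0^t(t-t')^{s/2-1}h(t')w(t')\dd t'.
\]
Since $s<1$, the Hardy--Littlewood--Sobolev inequality shows that convolution with $|t|^{s/2-1}$ maps $\L^{1/s}(\RR)$ to $\L^{2/s}(\RR)$. So if $w=0$ on $(0,t_0)$ and $t_0<t_1\leqslant\tau$, H\"older's inequality yields
\[
\nrm w_{\L^{2/s}(t_0,t_1)}\leqslant C\nrm h_{\L^{2/s}(t_0,t_1)}\nrm w_{\L^{2/s}(t_0,t_1)},
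\]
with $C$ independent of $t_0,t_1$. Divide $(0,\tau)$ into finitely many intervals on which $C\nrm h_{\L^{2/s}}\leqslant1/2$. Then $w$ vanishes on each of them in turn.
\end{proof}

\subsection{Exponential stabilization}\label{sec:dec}

\begin{proposition}\label{prop:dec}
Let $q\in\{1,2\}$ and $U_0\in\X^0_q$. If $U\in\E_\infty$ solves \eqref{eq:mild}, then $e^{\lambda t}\nrm{U(t)}_{\X^0_q}\to0$ as $t\to\infty$.
\end{proposition}

\begin{proof}
By (S1) for $\cA-\lambda$, there is $\varepsilon>0$ such that
\[
e^{\lambda t}\nrm{U(t)}_{\X^0_q}\lesssim e^{-\varepsilon t}\nrm{U_0}_{\X^0_q}+\int_0^te^{-\varepsilon(t-\tau)}e^{\lambda\tau}\nrm{F(U(\tau),U(\tau))}_{\X^0_1}\dd\tau .
\]
The integral tends to $0$ by \eqref{eq:FL1} and dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
Take $U$ from Theorem~\ref{thm:ex} and put $(\uu,\theta):=U+(0,\tilde\theta_0)$. By Corollary~\ref{cor:besov} it has the stated regularity, and $\uu$ is solenoidal with zero trace. It is a weak solution by Proposition~\ref{prop:weakmild}, and the only one by Theorem~\ref{thm:un}. For data in $\X^0_1$, Propositions~\ref{prop:weakmild} and~\ref{prop:L1class} show that all the notions of weak and mild solution agree in the class \eqref{eq:class1}, so existence and uniqueness hold for each of them. Finally, \eqref{eq:decay} is Proposition~\ref{prop:dec}.
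\end{proof}

\appendix
\section{Appendix: A product rule in Besov spaces}

The following estimate is a classical consequence of Bony's decomposition \cite{Bon81}. We include its proof for completeness.

\begin{proposition}\label{prop:prod}
Let $p\in\{3/2,3\}$, $a,b\leqslant1$ and $a+b>0$. Then
\[
\nrm{fg}_{\B^{a+b-1}_{p,1}(\RR^3)}\lesssim\nrm f_{\B^a_{3,1}(\RR^3)}\nrm g_{\B^b_{p,1}(\RR^3)},
\]
and $fg$ is supported in the support of $f$.
\end{proposition}

\begin{proof}
Let $f_i=\Delta_if$ and $g_j=\Delta_jg$, $i,j\geqslant-1$, be the Littlewood--Paley blocks. By Bernstein's inequality, lowering a reciprocal Lebesgue exponent by $1/3$ at frequency $2^l$ costs a factor $2^l$. We apply this to $f_i$, to $g_j$, or to $\Delta_k(f_ig_j)$; the last choice is possible because $1/3+1/p\leqslant1$. With H\"older's inequality,
\[
\nrm{\Delta_k(f_ig_j)}_{\L^p}\lesssim2^{\min(i,j,k)}\nrm{f_i}_{\L^3}\nrm{g_j}_{\L^p}.
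\]
Consider the sum of $2^{k(a+b-1)+\min(i,j,k)}$ over those $k$ for which $\Delta_k(f_ig_j)\neq0$.
\begin{itemize}
\item If $i\leqslant j-5$, then $k=j+O(1)$, and the sum is $\lesssim2^{ia+jb}2^{(i-j)(1-a)}\leqslant2^{ia+jb}$.
\item If $j\leqslant i-5$, the same bound holds by symmetry, using $b\leqslant1$.
\item Otherwise $k\leqslant j+O(1)$, and the sum is at most $\sum_{k\leqslant j+O(1)}2^{k(a+b)}\lesssim2^{ia+jb}$.
\end{itemize}
Thus $\nrm{f_ig_j}_{\B^{a+b-1}_{p,1}}\lesssim2^{ia}\nrm{f_i}_{\L^3}\,2^{jb}\nrm{g_j}_{\L^p}$, and $fg:=\sum_{i,j}f_ig_j$ converges absolutely with the stated bound. It is the limit of the products of $f$ with the smooth functions $\sum_{j\leqslant n}g_j$, which gives the claim on the support.
\end{proof}

\end{document}
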